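\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vspan}{Span}
\DeclareMathOperator{\trace}{Trace}
\allowdisplaybreaks

\begin{document}
\title{Ricci soliton real hypersurfaces in non-flat complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no compact real hypersurface in a non-flat complex space form of complex dimension $n\geq2$ is a Ricci soliton. This removes the Hopf hypothesis from a theorem of Cho and Kimura. For $n\geq4$, we show that gradient Ricci solitons do not occur as real hypersurfaces even locally.
\end{abstract}

\section{Introduction}
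Ricci solitons, which generalize Einstein manifolds, arise in the work of Hamilton \cite{hamilton} as self-similar solutions of the Ricci flow. A Riemannian manifold $(M,g)$ is a \emph{Ricci soliton} if
\[
\mathrm{Ric}+\tfrac12\mathcal L_Vg=\lambda g
\]
for some vector field $V$ and constant $\lambda$. It is a \emph{gradient Ricci soliton} if $V$ can be chosen as the gradient of a function $f$. We do not assume completeness.

A non-flat complex space form has no Einstein real hypersurface (cf.\ Theorem~\ref{thm:einstein}). The corresponding existence problem for Ricci solitons was taken up by Cho and Kimura. They showed in \cite{ck1} that $V$ cannot be the Reeb vector field $\xi$. In \cite{ck2} they excluded ruled gradient solitons, and obtained the following result on \emph{Hopf} hypersurfaces, that is, those on which $\xi$ is principal.

\begin{theorem}[\cite{ck2}]
No compact Hopf hypersurface in a non-flat complex space form is a Ricci soliton.
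\end{theorem}

The later results known to us also place a condition on the hypersurface. Chen \cite{chen} treated quasi-Einstein metrics on Hopf and ruled hypersurfaces. A recent obstruction of Lee \cite{lee} applies to compact hypersurfaces with constant principal curvatures. Kon replaced the Hopf condition by a weaker one.

\begin{theorem}[{\cite[Theorem 6.2]{kon}}]
A real hypersurface in a non-flat complex space form on which $\xi$ is an eigenvector of the Ricci operator is not a gradient Ricci soliton.
\end{theorem}

In this paper we settle the compact problem without any such condition.

\begin{theorem}\label{thm:compact}
No compact real hypersurface in a non-flat complex space form of complex dimension $n\geq2$ is a Ricci soliton.
\end{theorem}

For $n\geq4$ this follows from a local statement, which is our second result.

\begin{theorem}\label{thm:local}
No real hypersurface in a non-flat complex space form of complex dimension $n\geq4$ is a gradient Ricci soliton.
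\end{theorem}

Neither ``compact'' nor ``gradient'' can be dropped, since the horospheres in $\mathbb CH^n$ are Ricci solitons. For classifications of homogeneous examples, see \cite{cs} and \cite{hkt}. We leave open whether Theorem~\ref{thm:local} also holds for $n=2,3$.

The proofs use the Ricci identity for $V$ to obtain pointwise conditions on the shape operator. These are then examined on the orthogonal complement of a small invariant subspace. A reduction of this kind was used by Loo \cite{loo} for recurrent hypersurfaces in complex two-plane Grassmannians. The curvature computation in Lemma~\ref{lem:ellipse} is of the type that gives Cartan's formula for isoparametric hypersurfaces (see \cite{cr}).

Section 2 contains the notation and the known results that we need. In Section 3 we derive integrability conditions for the soliton equation. Theorem~\ref{thm:local} is proved in Section 4. In Section 5 we study the critical points of $f$ when $n=3$ and prove Theorem~\ref{thm:compact}.

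\section{Real hypersurfaces in complex space forms}
Let $M$ be a smooth connected real hypersurface, without boundary, immersed in a complex space form of complex dimension $n\geq2$ and holomorphic sectional curvature $4c\neq0$. Let $N$ be a local unit normal, $A$ the shape operator and $h=\trace A$. We put $\xi=-JN$, $JX=\phi X+\eta(X)N$ and $\D=\ker\eta$. We write $A_X=\nabla_XA$, and $\mathbb CX=\vspan\{X,\phi X\}$ for $X\in\D$.

The following formulas are standard (cf.\ \cite{nr}), where $S$ is the Ricci operator:
\begin{align*}
\nabla_X\xi&=\phi AX,\qquad(\nabla_X\phi)Y=\eta(Y)AX-\la AX,Y\ra\xi,\\
A_XY-A_YX&=c\{\eta(X)\phi Y-\eta(Y)\phi X-2\la\phi X,Y\ra\xi\},\\
R(X,Y)Z&=c\{\la Y,Z\ra X-\la X,Z\ra Y+\la\phi Y,Z\ra\phi X-\la\phi X,Z\ra\phi Y\\
&\qquad-2\la\phi X,Y\ra\phi Z\}+\la AY,Z\ra AX-\la AX,Z\ra AY,\\
S&=(2n+1)c-3c\,\eta\otimes\xi+hA-A^2.
\end{align*}

We identify a vector with its dual $1$-form, and a skew-symmetric endomorphism $T$ with the $2$-form $\la TX,Y\ra$. Thus
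\[
(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X,\qquad
dZ(X,Y)=\la\nabla_XZ,Y\ra-\la\nabla_YZ,X\ra.
\]
Put $\phi_1=A\phi+\phi A$ and $\phi_2=A^2\phi+\phi A^2$. The above formulas give
\begin{equation}\label{eq:d}
d\phi=0,\qquad d\xi=\phi_1,\qquad d(A\xi)=2A\phi A-2c\phi.
\end{equation}
We also use the notation
\[
A\xi=\alpha\xi+U\quad(U\in\D),\qquad\beta=\|U\|,\qquad\tau=h-\alpha,\qquad s=3\alpha-h.
\]
Write the compression of $A$ to $\D$ as $P+B$, where $P$ commutes with $\phi$ and $B$ anticommutes with $\phi$. Both are symmetric, and $\trace P=\tau$. As $2$-forms on $\D$,
\begin{equation}\label{eq:PB}
\begin{gathered}
\phi_1=2\phi P,\qquad A\phi A=\phi(P^2-B^2+[P,B]),\\
\phi_2=2\phi(P^2+B^2)+U\wedge\phi U.
\end{gathered}
\end{equation}

We shall need two known results. The first is local.

\begin{theorem}[{\cite[Theorem 8.69]{cr}}]\label{thm:einstein}
A non-flat complex space form of complex dimension $n\geq2$ contains no Einstein real hypersurface.
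\end{theorem}

\begin{theorem}[\cite{hamilton}, \cite{ivey}, \cite{perelman}]\label{thm:hip}
Every compact Ricci soliton is a gradient Ricci soliton. It is Einstein if $\lambda\leq0$ or if its dimension is three.
\end{theorem}

\section{The integrability conditions}
Suppose that $M$ is a gradient Ricci soliton with $V=\grad f$. Put
\[
\mu=\lambda-(2n+1)c,\qquad\kappa=\mu+3c,\qquad q(z)=z^2-hz+\mu.
\]
The soliton equation says that the Hessian of $f$ is
\[
\nabla V=Q:=q(A)+3c\,\eta\otimes\xi.
\]
We introduce the functions $u=\eta(V)$ and $a=\xi u$, and the vector fields
\[
E=A\xi-h\xi-\phi V,\qquad\Sigma=3U-\phi V,\qquad W=AV-\grad h.
\]
Note that $\Sigma=E+2A\xi-s\xi$ lies in $\D$.

\begin{lemma}
For every $Z\in TM$,
\begin{equation}\label{eq:L}
\begin{split}
[A,A_Z]=AZ\wedge W+c\{&Z\wedge V+(E+A\xi)\wedge\phi Z+2\la E,Z\ra\phi\\
&-2\eta(Z)\phi_1+\xi\wedge(\phi A-4A\phi)Z\}.
\end{split}
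\end{equation}
\end{lemma}
\begin{proof}
For an endomorphism field $T$, let $\delta_ZT$ be the $2$-form $\la(\nabla_XT)Y-(\nabla_YT)X,Z\ra$. The Ricci identity for $V$ and the Gauss equation give
\[
\delta_ZQ=AZ\wedge AV+c\{Z\wedge V+\phi Z\wedge\phi V-2\la\phi V,Z\ra\phi\}.
\]
On the other hand, the Codazzi equation and $\nabla\xi=\phi A$ give
\begin{align*}
\delta_ZA&=-c\{\xi\wedge\phi Z+2\eta(Z)\phi\},\\
\delta_Z(hA)&=\grad h\wedge AZ+h\,\delta_ZA,\\
\delta_Z(\eta\otimes\xi)&=\eta(Z)\phi_1+\xi\wedge A\phi Z,\\
\delta_Z(A^2)&=\delta_{AZ}A+[A,A_Z]+c\{\xi\wedge A\phi Z-\eta(Z)\phi_1+2\phi Z\wedge A\xi\}.
\end{align*}
For the last line, write $\la A_XAY,Z\ra=\la A_XZ,AY\ra$ and exchange $X$ and $Z$ by the Codazzi equation. Substituting in $\delta_ZQ=\delta_Z(A^2-hA+3c\,\eta\otimes\xi)$, we obtain \eqref{eq:L}.
\end{proof}

\begin{lemma}
We have
\begin{align}
\grad u&=AE+\kappa\xi,\label{eq:du}\\
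dE&=2A\phi A-\phi_2-2(\mu+c)\phi-\xi\wedge W,\label{eq:dE}\\
dW&=c(\xi\wedge\Sigma-2u\phi).\label{eq:dW}
\end{align}
Moreover, the following identities of forms hold on $\D$:
\begin{gather}
\phi_1\wedge\Sigma=2\,du\wedge\phi,\label{eq:3form}\\
6A\phi A-\phi_2-s\phi_1+2(a-\kappa)\phi=\phi U\wedge\Sigma.\label{eq:2form}
\end{gather}
\end{lemma}
\begin{proof}
Equation \eqref{eq:du} follows from $\grad u=Q\xi-A\phi V$. Since
\begin{equation}\label{eq:phiV}
\nabla_X(\phi V)=uAX-\la AV,X\ra\xi+\phi QX,
\end{equation}
we have $d(\phi V)=\xi\wedge AV+2\mu\phi-h\phi_1+\phi_2$. Together with \eqref{eq:d}, this gives \eqref{eq:dE}. Next, $dW=\delta_VA+[A,Q]$ and $[A,Q]=3c\,\xi\wedge U$, which gives \eqref{eq:dW}.

The exterior derivative of \eqref{eq:dW} is $\phi_1\wedge\Sigma-\xi\wedge d\Sigma=2\,du\wedge\phi$, whose restriction to $\D$ is \eqref{eq:3form}. Contracting it with $\xi$, we get $d\Sigma+2a\phi=\phi U\wedge\Sigma$ on $\D$. This is \eqref{eq:2form}, by \eqref{eq:d}, \eqref{eq:dE} and $\Sigma=E+2A\xi-s\xi$.
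\end{proof}

The operator $\Theta=4P^2-8B^2-2sP+2(a-\kappa)$ on $\D$ is symmetric and commutes with $\phi$. By \eqref{eq:PB}, we may rewrite \eqref{eq:2form} as
\begin{equation}\label{eq:Theta}
(\Theta+6[P,B])Z+\la\Sigma-U,Z\ra U+\la\phi U,Z\ra\phi(\Sigma-U)=0,\qquad Z\in\D.
\end{equation}

\begin{lemma}\label{lem:open}
Suppose $n\geq3$, and let $\mathcal U\subset M$ be a nonempty connected open set.
\begin{enumerate}
\item[(a)] If $\Sigma=0$ on $\mathcal U$, then $u$ is constant and $U$ is not identically zero on $\mathcal U$.
\item[(b)] Neither $V$ nor $A\xi$ is identically zero on $\mathcal U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The assertion on $V$ is Theorem~\ref{thm:einstein}. If $\Sigma=0$, then $du\wedge\phi=0$ by \eqref{eq:dW}, so $u$ is constant. Suppose that also $U=0$. Then $V=u\xi$ with $u\neq0$, and $dV=0$ gives $\phi_1=0$. As $Q=u\phi A$ commutes with $A$, we have $A\phi A=\phi A^2=-A\phi A$. Now \eqref{eq:d} gives $d\alpha\wedge\xi=-2c\phi$, which is impossible. This proves (a).

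If $A\xi=0$ on $\mathcal U$, then $A_\xi\xi=0$. Putting $Z=\xi$ in \eqref{eq:L} and applying both sides to $\xi$, we get $V=u\xi$. Hence $\Sigma=U=0$, contrary to (a).
\end{proof}

\section{Gradient Ricci soliton real hypersurfaces}
In this section $M$ is a gradient Ricci soliton and $n\geq4$. We are looking for a contradiction, so we may replace $M$ by any nonempty connected open subset. In particular, we may assume that $\Sigma$ vanishes either nowhere or everywhere.

By a \emph{splitting} we mean a smooth orthogonal decomposition $TM=G\oplus F$, invariant under $A$ and $\phi$, such that $\xi,V\in G$ and $F\neq0$. We first construct a splitting in each of the two cases.

\subsection{The case: $\Sigma\neq0$}
\begin{lemma}\label{lem:I}
Suppose that $\Sigma$ is nowhere zero. Then $\grad u=a\xi+\frac t2\Sigma$ for a function $t$. On some open subset there is a splitting with $\phi_1=t\phi$ on $F$.
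\end{lemma}
\begin{proof}
By \eqref{eq:3form}, $\Sigma\wedge du\wedge\phi=0$ on $\D$. As $\dim\D\geq6$, exterior multiplication by $\phi$ is injective on $2$-forms. This proves the first assertion, and \eqref{eq:3form} becomes $(\phi_1-t\phi)\wedge\Sigma=0$ on $\D$. Hence the image of $\phi(2P-t)$ is either zero or a plane containing $\Sigma$. It is also $\phi$-invariant. Therefore
\[
P=\tfrac t2+p\pi,
\]
where $p$ is a function, $e=\Sigma/\|\Sigma\|$, and $\pi$ is the orthogonal projection onto $\mathbb Ce$.

Let a prime denote the component in $\D$ orthogonal to $\mathbb Ce$. Put $w=(Be)'$ and $U=u_1e+u_2\phi e+U'$. Then $[P,B]e=-pw$ and $[P,B]\phi e=p\phi w$. Taking $Z=e$ and $Z=\phi e$ in \eqref{eq:Theta}, we obtain
\begin{align*}
-8(B^2e)'-6pw+(\|\Sigma\|-u_1)U'+u_2\phi U'&=0,\\
-8(B^2e)'+6pw-u_1U'+u_2\phi U'&=0.
\end{align*}
Thus $\|\Sigma\|U'=12pw$ and $(B^2e)'\in\mathbb Cw$. Since $(B^2e)'\equiv(Bw)'$ modulo $\mathbb Cw$, the space $\mathbb Ce\oplus\mathbb Cw$ is invariant under $B$. It is also invariant under $P$, and it contains $U$ and $\phi V=3U-\Sigma$.

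It follows that $G=\mathbb R\xi\oplus\mathbb Ce\oplus\mathbb Cw$ contains $V$ and is invariant under $A$ and $\phi$. Its dimension is at most $5<2n-1$, and is constant on some open subset.
\end{proof}

\subsection{The case: $\Sigma=0$}
By Lemma~\ref{lem:open}, $u$ is constant and we may assume $\beta>0$. We have $\phi V=3U$ and $E=s\xi-2A\xi$, so \eqref{eq:du} gives
\begin{equation}\label{eq:A2}
2A^2\xi=sA\xi+\kappa\xi.
\end{equation}
Hence $Ae=\beta\xi+\sigma e$ for a function $\sigma$, where $e=U/\beta$, and $\mathcal V=\{\xi,e\}^\perp$ is invariant under $A$. Put
\[
\psi(x,y)=x^2+y^2-6xy+s(x+y)+2\kappa.
\]
If $X,Y\in\mathcal V$ satisfy $AX=xX$ and $AY=yY$, then \eqref{eq:2form} gives
\begin{equation}\label{eq:psi}
\psi(x,y)\la\phi X,Y\ra=0,\qquad\{\psi(x,\sigma)+\beta^2\}\la\phi e,X\ra=0.
\end{equation}

\begin{lemma}\label{lem:II}
The distribution $G=\vspan\{\xi,V,\phi V\}=\mathbb R\xi\oplus\mathbb Ce$ defines a splitting.
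\end{lemma}
\begin{proof}
It suffices to show that $\phi e$ is principal. If not, then by \eqref{eq:psi} it is a sum $X_1+X_2$ of two nonzero principal vectors in $\mathcal V$, whose principal curvatures $x_1\neq x_2$ are the roots of $\psi(\cdot,\sigma)+\beta^2$. The vector $\phi X_1$ is not a multiple of $e$, while $\phi X_1+\phi X_2=-e$. So there is $Y\in\mathcal V$ with $AY=yY$ and $\la\phi X_1,Y\ra=-\la\phi X_2,Y\ra\neq0$.

Then $x_1,x_2$ are also the roots of $\psi(\cdot,y)$, and the two monic quadratics coincide. Their linear terms give $y=\sigma$, and their constant terms give $\beta=0$, a contradiction.
\end{proof}

\subsection{The principal curvatures on $F$}
Fix the splitting of Lemma~\ref{lem:I} or Lemma~\ref{lem:II}. We may assume that $A\xi$ is nowhere zero and that the eigenvalues of $A|_F$ have constant multiplicities. Let $F_x\subset F$ be the eigenbundle of an eigenvalue $x$. A superscript $G$ denotes the component in $G$.

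For a section $Y$ of $F_y$, we have $A_ZY=(Zy)Y-(A-y)\nabla_ZY$, and so $[A,A_Z]Y=-(A-y)^2\nabla_ZY$. Hence \eqref{eq:L} gives, for $Z\in F_z$ and $T\in G$,
\begin{align}
(A-y)^2\nabla_ZY&=z\la W,Y\ra Z-\la Z,Y\ra(zW+cV)\nonumber\\
&\quad+c\la\phi Z,Y\ra\{E+A\xi+(z-4y)\xi\},\label{eq:FF}\\
(A-y)^2\nabla_TY&=\la W,Y\ra AT-2c\{\la E,T\ra\phi Y-\eta(T)\phi_1Y\}.\label{eq:GF}
\end{align}
For a unit section $X$ of $F_x$, put $H_X=(\nabla_XX)^G$ and $K_X=(\nabla_X(\phi X))^G$. Since $\eta(H_X)=0$ and $\la H_X,V\ra=-q(x)$, we have
\begin{equation}\label{eq:K}
K_X=\phi H_X-x\xi,\qquad\eta(K_X)=-x,\qquad\la K_X,\phi V\ra=-q(x).
\end{equation}

Given $X$, choose locally a nonzero component of $\phi X$ in some $F_y$, and normalize it to a unit section $Y$. Then $Y\perp X$ and $\rho:=\la\phi X,Y\ra\neq0$. Moreover,
\[
(\nabla_XY)^G=\rho K_X,\qquad(\nabla_YX)^G=-\rho K_Y.
\]
If $\Sigma\neq0$, this is clear because $Y=\phi X$. If $\Sigma=0$, the derivatives of $\xi$, $V$ and $\phi V$ along $X$ lie in $\mathbb CX$. As $Y-\rho\phi X$ is orthogonal to $\mathbb CX$, we get $(\nabla_X(Y-\rho\phi X))^G=0$. The second equation follows in the same way.

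Put $t=x+y$, in agreement with Lemma~\ref{lem:I}, and $\Gamma=E-t\xi$. The $G$-component of the Codazzi equation for $X,Y$ allows us to define
\begin{equation}\label{eq:Lambda}
\Lambda:=(A-y)K_X-c\xi=c\xi-(A-x)K_Y.
\end{equation}
The $G$-component of \eqref{eq:FF}, applied to $\nabla_XY$ and to $\nabla_YX$, gives
\[
(A-y)\Lambda=c\{E+(x-3y)\xi\},\qquad-(A-x)\Lambda=c\{E+(y-3x)\xi\}.
\]
Taking the sum and the difference, and using \eqref{eq:Lambda}, we obtain
\begin{gather}
(x-y)\Lambda=2c\Gamma,\label{eq:Gamma}\\
(A-x)(A-y)(K_X-K_Y)=3c(x-y)\xi.\label{eq:diff}
\end{gather}

\begin{lemma}\label{lem:W}
We have $W\in G$. If $X$ is a section of $F_x$ and $Z\in F$, then $\nabla_ZX\in F_x\oplus G$. Every eigenvalue $x$ of $A|_F$ satisfies
\begin{equation}\label{eq:gradx}
(A-x)\grad x=xW+cV.
\end{equation}
\end{lemma}
\begin{proof}
Let $X$ be a unit section of $F_x$ and choose $Y$ as above. Then $\xi\in(A-x)G$, by \eqref{eq:Lambda} if $x=y$ and by \eqref{eq:diff} otherwise. Since $A$ is symmetric, $\xi=(A-x)^2T_0$ for some $T_0\in G$. By \eqref{eq:GF}, for all $T\in G$,
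\[
\la W,X\ra\la AT,T_0\ra=\la\nabla_TX,\xi\ra=-\la X,\phi AT\ra=0.
\]
The choice $T=(A-x)^2A\xi$ gives $\la W,X\ra\|A\xi\|^2=0$. Thus $W\in G$, and the second assertion follows from \eqref{eq:FF}.

Finally, the Codazzi equation gives $\grad x=A_XX=(Xx)X-(A-x)\nabla_XX$. Applying $A-x$ and using \eqref{eq:FF}, we get \eqref{eq:gradx}.
\end{proof}

\begin{lemma}\label{lem:ellipse}
For $X$ and $Y$ as above, $3x^2-2xy+3y^2=-2(\mu+c)$.
\end{lemma}
\begin{proof}
Put $T=K_X+K_Y$, so that $[X,Y]^G=\rho T$. Since $\Gamma\in G$, we have $d\Gamma(X,Y)=-\rho\la\Gamma,T\ra$. By \eqref{eq:d} and \eqref{eq:dE}, this reads
\[
\la\Gamma,T\ra=(x-y)^2+2(\mu+c)+t^2.
\]
It remains to show that $\la\Gamma,T\ra=-(x-y)^2$. If $x=y$, then $\Gamma=0$ by \eqref{eq:Gamma} and we are done.

Suppose $x\neq y$, and put $\Pi=\la K_X,K_Y\ra=\la H_X,H_Y\ra+xy$. Pairing the two expressions in \eqref{eq:Lambda} with $K_Y$ and $K_X$ respectively, we get $\la\Lambda,T\ra=(x-y)(\Pi-c)$. Hence
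\begin{equation}\label{eq:Pi}
2c\la\Gamma,T\ra=(x-y)^2(\Pi-c),
\end{equation}
and \eqref{eq:GF} gives $\la\nabla_TY,X\ra=\rho(\Pi-c)$. By Lemma~\ref{lem:W},
\begin{align*}
\la R(X,Y)Y,X\ra&=-\la\nabla_YY,\nabla_XX\ra+\la\nabla_XY,\nabla_YX\ra-\rho\la\nabla_TY,X\ra\\
&=xy-\Pi-\rho^2\Pi-\rho^2(\Pi-c).
\end{align*}
By the Gauss equation, this equals $xy+c(1+3\rho^2)$. So $(1+2\rho^2)(\Pi+c)=0$. Thus $\Pi=-c$, and \eqref{eq:Pi} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
We first observe that $x$ and $y$ cannot both be constant on an open set. Otherwise \eqref{eq:gradx} gives $xW+cV=yW+cV=0$ there. Since $V\not\equiv0$, it follows that $x=y\neq0$ and $dW=0$. Then $\Sigma=0$ by \eqref{eq:dW}, and $\Gamma=0$ by \eqref{eq:Gamma}. The $\D$-component of $\Gamma$ is $\Sigma-2U$, so $U=0$, contrary to Lemma~\ref{lem:open}.

In particular, the constant $C=3x^2-2xy+3y^2$ is positive.

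\medskip
\textbf{Case 1.} $\Sigma\neq0$.

We have $(3x-y)\,dx+(3y-x)\,dy=0$, and hence $dx\wedge dy=0$. Multiply \eqref{eq:gradx} by $3x-y$, multiply the same equation for $y$ by $3y-x$, and add. The terms containing $A$ cancel, leaving
\[
CW+2ctV=-x(3x-y)\grad x-y(3y-x)\grad y.
\]
The right-hand side is closed. By \eqref{eq:dW},
\[
C(\xi\wedge\Sigma-2u\phi)=-2\,dt\wedge V.
\]
Restricting this to $F$, we get $u=0$. Then $t=0$ by Lemma~\ref{lem:I}, and the same equation gives $\Sigma=0$, a contradiction.

\medskip
\textbf{Case 2.} $\Sigma=0$.

Here $\Gamma\neq0$, so $x\neq y$. Since $C+2\kappa=4c$, the equation $\psi(x,y)=0$ from \eqref{eq:psi} becomes $2t^2-st=4c$. Thus $t\neq0$ and $s=2t-4c/t$.

Put $K=(K_X-K_Y)/(x-y)$. By \eqref{eq:K}, $\eta(K)=-1$ and $\la K,\phi V\ra=h-t$. As $\phi V=3U$, we get $\la K,A\xi\ra=-(s+t)/3$. Pairing \eqref{eq:diff} with $\xi$ and using \eqref{eq:A2}, we obtain
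\[
3c=-\frac13\Big(\frac s2-t\Big)(s+t)-\frac\kappa2-xy=2c-\frac{8c^2}{3t^2}-\frac\kappa2-xy.
\]
Since $8xy=3t^2-C$, the function $3t^2/8+8c^2/(3t^2)$ is constant. Hence $t$ and $xy$ are constant, and so are $x$ and $y$. This contradiction proves Theorem~\ref{thm:local}.\qed

\section{Compact Ricci soliton real hypersurfaces}
The essential remaining case of Theorem~\ref{thm:compact} is $n=3$. It rests on the following lemma, whose proof occupies the next two subsections.

\begin{lemma}\label{lem:critical}
Let $M$ be a gradient Ricci soliton with $n=3$ and $\lambda>0$, and let $o$ be a critical point of $f$.
\begin{enumerate}
\item[(a)] The shape operator is neither positive nor negative definite at $o$.
\item[(b)] Suppose $c>0$. Then $Q$ has a positive eigenvalue at $o$ if $\mu\geq0$, and a negative eigenvalue at $o$ if $\mu<0$.
\end{enumerate}
\end{lemma}

When $n=3$, evaluation of \eqref{eq:3form} on a unitary eigenbasis of $P$ shows that the $\D$-component of $\grad u$ is $(\frac\tau2-P)\Sigma$. Comparing with \eqref{eq:du}, we find that
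\begin{equation}\label{eq:U}
(4P+B-\tfrac52\tau)U=(2P+B-\tfrac12\tau)\phi V
\end{equation}
on $M$. At $o$ we have $V=0$ and $a=\kappa-\alpha\tau+\beta^2$. The skew-symmetric and symmetric parts of \eqref{eq:Theta} give, at $o$,
\begin{equation}\label{eq:o}
[P,B]=0,\qquad\Theta+2\beta^2\pi=0,
\end{equation}
where $\pi$ is now the orthogonal projection onto $\mathbb CU$.

By a \emph{principal pair} we mean unit vectors $X,Y=\phi X\in\D_o$ with $AX=xX$ and $AY=yY$. We then write $x=\frac t2+\ep$ and $y=\frac t2-\ep$. Replacing $(X,Y)$ by $(Y,-X)$ changes the sign of $\ep$. For $T\perp X,Y$, equation \eqref{eq:L} gives
\begin{equation}\label{eq:AT}
\ep\la A_TX,Y\ra=c\la(t+\tau)\xi-U,T\ra.
\end{equation}
A dot will denote differentiation along $X$ with respect to the induced connection of $\D$, for which $\phi$ is parallel. By \eqref{eq:phiV} and the Codazzi equation,
\begin{equation}\label{eq:r}
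(\phi V)^{\textstyle\cdot}=q(x)Y,\qquad r:=\la\dot U,Y\ra=\la A_\xi X,Y\ra-c+x(y-\alpha).
\end{equation}

\subsection{The case: $U\neq0$ at $o$}
Put $e=U/\beta$. By \eqref{eq:o}, $\pi$ commutes with $P$ and $B$. Hence the orthogonal complement of $\mathbb Ce$ in $\D_o$ is spanned by a principal pair $X,Y$. Taking $T=e$ in \eqref{eq:AT} shows that $\ep\neq0$.

Write $Pe=(\frac t2+p)e$, so that $\tau=2t+2p$. By \eqref{eq:U}, $Be=be$ with $b=p+3t$. It follows that $A\phi e=-\frac52(x+y)\phi e$, which proves (a).

To prove (b), put
\[
\alpha_0=\alpha-\tfrac t2,\quad\gamma=p+b,\quad\nu=p-b=-3t,\quad\delta=\alpha_0+\gamma,\quad k=4t+4p-2s.
\]
Then $\tau=\gamma-t$, $h=\delta-\frac t2$ and $k=4p+2\gamma-4\alpha_0$. Applying \eqref{eq:o} to $X$ and to $e$, we obtain
\begin{equation}\label{eq:N0}
\beta^2=\alpha_0\gamma+4\ep^2,\qquad kp+2\beta^2=8(b^2-\ep^2).
\end{equation}
Elimination of $\beta$ gives
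\begin{equation}\label{eq:nu}
\nu(\nu+2\alpha_0-7\gamma)=16\ep^2.
\end{equation}

\begin{lemma}
At $o$ we have
\begin{gather}
q(x)(k+38b-50\ep)=0,\label{eq:N1}\\
x\ep^2(\delta-3\ep)-c(\gamma\delta+3\ep^2)=\ep q(x)(b-\tfrac p4-2\ep),\label{eq:N2}
\end{gather}
and the same equations with $(x,\ep)$ replaced by $(y,-\ep)$.
\end{lemma}
\begin{proof}
Put $m=\la\dot Pe,Y\ra$ and $l=\la\dot Be,Y\ra$. Differentiate \eqref{eq:U} and \eqref{eq:Theta} along $X$. The $Y$-component of the first, and the $(e,Y)$ and $(Y,e)$ entries of the second, are
\begin{align*}
\beta(4m+l)-(4p+b+\ep)r&=-(p+\ep)q(x),\\
km-8(b-\ep)l+2\beta r+6\{(b+\ep)m-pl\}&=0,\\
km-8(b-\ep)l+2\beta r-6\{(b+\ep)m-pl\}&=\beta q(x).
\end{align*}
Put $m'=\beta m-pr$ and $l'=\beta l-(b+\ep)r$. By \eqref{eq:N0}, this system becomes
\begin{align*}
4m'+l'&=-(p+\ep)q(x),\\
12\{pl'-(b+\ep)m'\}&=\beta^2q(x),\\
km'-8(b-\ep)l'&=\tfrac12\beta^2q(x).
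\end{align*}
Adding $\frac23(b-\ep)$ times the second equation to $p$ times the third determines $m'$, again by \eqref{eq:N0}. The first equation then determines $l'$:
\[
m'=-\Big(\frac p4+\frac{b-\ep}3\Big)q(x),\qquad l'=\frac{4b-7\ep}3\,q(x).
\]
With these values, the second and third equations say that the products of the left-hand side of \eqref{eq:N1} with $p$ and with $b-\ep$ vanish. By \eqref{eq:N0}, these two factors are not both zero. This proves \eqref{eq:N1}.

Next, $m+l=\la A_Xe,Y\ra-\beta x$ and $A_Xe=A_eX$. So \eqref{eq:AT} and \eqref{eq:r} give
\[
m+l=-c\beta/\ep-\beta x,\qquad r=c(\gamma-\ep)/\ep-x(\alpha_0+\ep).
\]
Substituting in $m'+l'=\beta(m+l)-(\gamma+\ep)r$ and using \eqref{eq:N0}, we obtain \eqref{eq:N2}.
\end{proof}

Suppose $c>0$. By \eqref{eq:N1} and its counterpart for $y$, we may assume $q(x)=0$. In both cases below we show that $\mu>0$ and that $q(A)$ has a positive eigenvalue. Since $Q\geq q(A)$, this proves (b).

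\medskip
\textbf{Case 1.} $q(y)=0$.

Then $h=t$ and $\mu=xy$, so $\delta=\frac32t$ and $\delta-3\ep=3y$. Equation \eqref{eq:nu} gives $\gamma\delta=\frac89\ep^2$, and \eqref{eq:N2} gives $\mu=\frac{35}{27}c>0$. By \eqref{eq:N0}, the determinant of $A-\frac t2$ on $\vspan\{\xi,e\}$ is $-4\ep^2$. Hence $q(A)=(A-\frac t2)^2-\ep^2$ has an eigenvalue which is at least $3\ep^2$.

\medskip
\textbf{Case 2.} $q(y)\neq0$.

Now $q(y)=q(y)-q(x)=\ep(2\delta-3t)$. Subtracting the two versions of \eqref{eq:N2}, we get $b-\frac p4=-\ep$, that is, $3\gamma-5\nu=-8\ep$. By \eqref{eq:N1} for $y$,
\[
-50\ep=k+38b=3(3\gamma-5\nu)-2(\nu+2\alpha_0-7\gamma).
\]
So $\nu+2\alpha_0-7\gamma=13\ep$. Together with \eqref{eq:nu}, these equations give
\[
\nu=\tfrac{16}{13}\ep,\quad\gamma=-\tfrac8{13}\ep,\quad\delta=\tfrac{81}{26}\ep,\quad
t=-\tfrac{16}{39}\ep,\quad x=\tfrac{31}{39}\ep,\quad h=\tfrac{259}{78}\ep.
\]
Thus $\mu=x(h-x)>0$ and $q(y)=\ep(2\delta-3t)>0$.

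\subsection{The case: $U=0$ at $o$}
By \eqref{eq:o}, $\D_o$ has an orthonormal basis consisting of two principal pairs $X_i,Y_i$ $(i=1,2)$. We have $\tau=t_1+t_2$ and $a=\mu+3c-\alpha\tau$. For each pair, $\Theta=0$ gives
\begin{equation}\label{eq:H0}
8\ep^2=(t+\tau)(t-2\alpha).
\end{equation}
In view of \eqref{eq:AT}, $\ep=0$ if and only if $t+\tau=0$.

\begin{lemma}
A principal pair with $\ep\neq0$ satisfies
\begin{gather}
(2t-\tau)a=0,\label{eq:even}\\
c(2t-\tfrac52\tau)(t+\tau)=\ep^2\{2\alpha(t-\tau)+\tfrac12(t^2-3t\tau+\tau^2)+2\ep^2+2c-a\}.\label{eq:odd}
\end{gather}
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:U} along $X$, we get
\[
(2t-\ep-\tfrac52\tau)r=(t-\ep-\tfrac12\tau)q(x).
\]
Put $r_0=\frac14t(t-2\alpha)-\ep^2-c$. By \eqref{eq:AT}, \eqref{eq:r} and \eqref{eq:H0},
\[
r=r_0+c(t+\tau)/\ep-\alpha\ep,\qquad q(x)=3r_0+a+\ep(t-\alpha-\tau).
\]
The resulting equation also holds with $-\ep$ in place of $\ep$. Its odd part in $\ep$ gives \eqref{eq:odd}. Its even part gives \eqref{eq:even}, because $(t+\tau)(r_0+c)=(t-\tau)\ep^2$ by \eqref{eq:H0}.
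\end{proof}

\begin{lemma}\label{lem:second}
If $\ep_1\ep_2\neq0$, then $2(\mu+c)+4\ep_1^2+4\ep_2^2+t_1t_2=0$.
\end{lemma}
\begin{proof}
Denote the right-hand side of \eqref{eq:L} by $\mathcal E(Z)$. Differentiating \eqref{eq:L} and using the Ricci identity for $A$, we obtain
\[
2[A_{X_1},A_{Y_1}]+[A,[R(X_1,Y_1),A]]=(\nabla_{X_1}\mathcal E)(Y_1)-(\nabla_{Y_1}\mathcal E)(X_1).
\]
We evaluate this on $(X_2,Y_2)$. As $\la R(X_1,Y_1)X_2,Y_2\ra=-2c$, the second term on the left gives $8c\ep_2^2$.

At $o$, the vectors $E$, $A\xi$ and $A_{X_1}Y_1-A_{Y_1}X_1$ are multiples of $\xi$. So each wedge product on the right has a factor in $\mathbb R\xi\oplus\mathbb CX_1$ and gives zero. By \eqref{eq:dE}, the remaining terms give
\[
2c\,dE(X_1,Y_1)-2ct_1t_2=-2c\{4\ep_1^2+2(\mu+c)+t_1t_2\}.
\]

It remains to see that $\la[A_{X_1},A_{Y_1}]X_2,Y_2\ra=0$. Let $(Z_i,Z_i')$ be $X_i,Y_i$ in either order. We show that $A_{Z_1}Z_2$ and $A_{Z_1'}Z_2'$ are orthogonal. The tensor $\nabla A$ is totally symmetric on $\D$. By \eqref{eq:AT} for both pairs, it follows that
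\[
A_{Z_1}Z_2\in\vspan\{Z_1,Z_2,\xi\},\qquad A_{Z_1'}Z_2'\in\vspan\{Z_1',Z_2',\xi\}.
\]
Further, \eqref{eq:L} gives $\la[A,A_{Z_1}]Z_2,\xi\ra=0$. So $\eta(A_{Z_1}Z_2)=0$ unless $AZ_2=\alpha Z_2$, and likewise for $A_{Z_1'}Z_2'$. Since $x_2\neq y_2$, at least one of the two $\xi$-components vanishes.
\end{proof}

We now distinguish three cases.

\medskip
\textbf{Case 1.} $\ep_1\ep_2\neq0$.

We show that this case cannot occur. Lemma~\ref{lem:second} and \eqref{eq:H0} give $2(\mu+c)=3\alpha\tau-\tau^2$, that is, $4c-2a=\tau(\tau-\alpha)$. So \eqref{eq:odd} becomes
\begin{equation}\label{eq:odd2}
c(2t-\tfrac52\tau)(t+\tau)=\ep^2(\tfrac32\alpha t-3\alpha\tau+\tfrac34t^2-\tfrac54t\tau+\tau^2).
\end{equation}
If $t_1=t_2$, this reads $-9ct^2=6\ep^4$, so $c<0$. Lemma~\ref{lem:second} gives $\mu+c<0$. Hence $\lambda=\mu+7c<0$, contrary to our assumption.

If $t_1\neq t_2$, then $a=0$ by \eqref{eq:even}, and $4c=\tau(\tau-\alpha)$. Substitute this and \eqref{eq:H0} in \eqref{eq:odd2}, and divide by $t+\tau$. We find that both $t_1$ and $t_2$ satisfy
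\[
(t-2\tau)(3t^2+\tau t-10\tau^2+14\alpha\tau-12\alpha^2)=0.
\]
If one of them were $2\tau$, the other would be $-\tau$, and its $\ep$ would vanish. So they are the two roots of the quadratic factor, and $\tau=t_1+t_2=-\tau/3$. Thus $\tau=0$ and $c=0$, a contradiction.

\medskip
Consequently $t_i+\tau=0$ for some $i$, which proves (a). For (b), suppose $c>0$.

\medskip
\textbf{Case 2.} $\ep_1=\ep_2=0$.

Then $t_1=t_2=-\tau$, so both are zero. Hence $A=\alpha\,\eta\otimes\xi$ and $Q=\mu+3c\,\eta\otimes\xi$, and (b) holds.

\medskip
\textbf{Case 3.} Exactly one of $\ep_1,\ep_2$ vanishes, say $\ep_2$.

Then $t_2=-\tau$, $t_1=2\tau$ and $4\ep_1^2=3\tau(\tau-\alpha)\neq0$. By \eqref{eq:even}, $a=0$, so $q(z)=(z-\alpha)(z-\tau)-3c$. Equation \eqref{eq:odd} becomes
\[
(9\tau^2-4\ep_1^2)(3c-\ep_1^2)=0.
\]
If $\ep_1^2=3c$, then the eigenvalues $q(\tau\pm\ep_1)=\pm\ep_1(\tau-\alpha)$ of $Q$ have opposite signs. Otherwise $\alpha=-2\tau$. Then $\mu=-2\tau^2-3c<0$, and $Q$ has the eigenvalue $q(x_2)=-\frac94\tau^2-3c<0$. So (b) holds in either case, and Lemma~\ref{lem:critical} is proved.\qed

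\subsection{Proof of Theorem~\ref{thm:compact}}
Suppose that $M$ is a compact Ricci soliton. By Theorems~\ref{thm:einstein} and~\ref{thm:hip}, it is a gradient Ricci soliton with $\lambda>0$ and $n\geq3$. By Theorem~\ref{thm:local}, $n=3$.

At a maximum point of $f$ we have $Q\leq0$, that is, $S\geq\lambda>0$. If $c<0$, then
\[
hA-A^2=S-7c+3c\,\eta\otimes\xi
\]
is positive definite at this point. So every principal curvature lies strictly between $0$ and $h$, and $A$ is definite. This contradicts Lemma~\ref{lem:critical}(a).

If $c>0$, then Lemma~\ref{lem:critical}(b), applied at a maximum point, gives $\mu<0$. At a minimum point of $f$ we have $Q\geq0$, and the same lemma gives $\mu\geq0$. Since $\mu$ is a constant, this is impossible.\qed

\end{document}
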